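\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eu}[1]{\|#1\|_2}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Optimal binarized Johnson-Lindenstrauss embeddings}
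\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, how many bits per point a data-oblivious encoding needs in order to preserve the distances in a subset of a high-dimensional Euclidean unit ball up to an additive error $\del$. For sets with covering number at most $N$ and localized Gaussian complexity at most $w$ at a scale $\eps\le c\del$, and for failure probability $\eta$, the answer is $\del^{-2}\log(N/\eta)+\del^{-2}\log(1/\del)\,w^2$. If distances have to be read off as a multiple of the Hamming distance and $N/\eta\ge\del^{-4}$, the answer is $\sqrt{\log(1/\del)}\,(\del^{-2}\log(N/\eta)+\del^{-3}w^2)$, and it is attained by Gaussian hyperplanes with uniformly random shifts. This sharpens the main theorem of Dirksen and Stollenwerk and closes the gap between their upper and lower bounds. The lower bounds require no structural assumption on the embedding map.
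\end{abstract}

\maketitle

\section{Introduction}

The Johnson-Lindenstrauss lemma \cite{JL84} reduces the dimension of a dataset by means of a random linear map that is drawn without looking at the data. When the aim is to store or transmit the data, the relevant cost is the number of bits per point rather than the number of real coordinates. This leads to the following problem. Find a random embedding map $f:B_2^n\to\{-1,1\}^m$ and a reconstruction map $d$, with $m$ as small as possible, such that for any given dataset $\D\subset B_2^n$ of low complexity,
\begin{equation}\label{eq:goal}
\bP\Big(\sup_{x,y\in\D}\big|d(f(x),f(y))-\eu{x-y}\big|\le\del\Big)\ge1-\eta .
\end{equation}
The dataset may be infinite. Its complexity is measured by the covering number $\cN(\D,\eps)$ and by the localized Gaussian complexity $\ell_*(\D_\eps)$, where
$$\D_\eps=(\D-\D)\cap\eps B_2^n,\qquad \ell_*(T)=\E\sup_{z\in T}|\skp{g}{z}|,$$
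and $g$ is standard Gaussian. Sets of any other radius are covered by rescaling.

Dirksen and Stollenwerk \cite{DS20} studied the pair
\begin{equation}\label{eq:sign}
f(x)=\sign(Ax+\tau),\qquad d=\frac{\sqrt{2\pi}\la}{m}\,d_H,
\end{equation}
where $A\in\R^{m\times n}$ is standard Gaussian, $\tau$ is independent of $A$ and uniform in $[-\la,\la]^m$, and $d_H$ is the Hamming distance. Their main theorem gives \eqref{eq:goal} if $\la\gtrsim\sqrt{\log(1/\del)}$ and
\begin{equation}\label{eq:old}
m\gtrsim\la^2\del^{-2}\log(\cN(\D,\eps)/\eta)+\la\del^{-3}\ell_*(\D_\eps)^2,\qquad
\eps\lesssim\frac{\del}{\sqrt{\log(e\la/\del)}} .
\end{equation}
For embeddings with convex quantization cells they proved a lower bound in which both complexity parameters, taken at scale $8\del$, carry the factor $\del^{-2}$. This left open the logarithmic factors and the power of $\del$ in the second term. It was later shown in \cite{DMS22} that $\del^{-3}$ is necessary for the particular map \eqref{eq:sign}. In this paper we find the optimal bit complexity over all maps.

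\subsection{Main results}

Our first result improves \eqref{eq:old} for the same embedding.

\begin{thm}\label{thm:hamming}
There is an absolute constant $c>0$ such that the following holds. Let $\D\subset B_2^n$, $\del,\eta\in(0,\frac12]$ and $0<\eps\le c\del$. If $\la\gtrsim\sqrt{\log(e/\del)}$ and
$$m\gtrsim\la\del^{-2}\log(\cN(\D,\eps)/\eta)+\la\del^{-3}\ell_*(\D_\eps)^2,$$
then the pair \eqref{eq:sign} satisfies \eqref{eq:goal}.
\end{thm}

Thus $\la^2$ is replaced by $\la$, and the covering radius no longer contains a logarithm. The second change can save a power of $\del$. For the $(c\del/2)$-neighborhood of a short segment and large $n$, condition \eqref{eq:old} asks for at least $\la^2\del^{-2}n$ bits, whereas order $\la\del^{-1}n$ suffices by Theorem~\ref{thm:hamming}.

Our second result removes the factor $\del^{-3}$ by using a different quantizer. Put
$$\gamma=\frac1{\log(e/\del)},\qquad J=\lceil1/\del\rceil,$$
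and define
\begin{equation}\label{eq:psi}
\psi(t)=\lfloor t\rfloor+\min\Big\{1,\frac{t-\lfloor t\rfloor}{\gamma}\Big\},\qquad
Q(t)=\frac{\lfloor J\psi(t)\rfloor}{J}.
\end{equation}
The function $\psi$ is a staircase whose jumps have been replaced by ramps of width $\gamma$. Only inputs that fall on a ramp are recorded with high precision. We write a number $b+j/J$, with $b\in\Z$ and $0\le j<J$, as follows: the sign of $b$, then $|b|$ in unary with a terminating bit, then a bit telling whether $j=0$, and finally $j$ in binary if $j\ne0$. This is a prefix-free code of length
\begin{equation}\label{eq:code}
|b|+3+1_{j\ne0}\lceil\log_2J\rceil .
\end{equation}
Vectors are written entry by entry.

\begin{thm}\label{thm:general}
There is an absolute constant $C$ such that the following holds. Let $\D\subset B_2^n$, $\del,\eta\in(0,\frac12]$, $0<\eps\le\del$ and
$$k\gtrsim\del^{-2}\log(\cN(\D,\eps)/\eta)+\del^{-2}\log(e/\del)\,\ell_*(\D_\eps)^2 .$$
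Let $A\in\R^{k\times n}$ be standard Gaussian, let $\tau$ be independent of $A$ and uniform in $[0,1]^k$, and set $\Phi(x)=Q(Ax+\tau)$. With probability at least $1-\eta$, the code of $\Phi(x)$ has length at most $Ck$ for every $x\in\D$, and
$$\sup_{x,y\in\D}\Big|\sqrt{\frac\pi2}\,\frac1k\|\Phi(x)-\Phi(y)\|_1-\eu{x-y}\Big|\le C\del .$$
\end{thm}

Padding or truncating the code to $m=\lceil Ck\rceil$ bits and replacing $\del$ by $\del/C$ gives a pair $(f,d)$ that satisfies \eqref{eq:goal}. A query takes one pass over two bit strings.

\subsection{Optimality of the results}

Given an integer $N\ge2$ and $w\ge0$, consider the class of datasets
$$\cC=\{\D\subset B_2^n:\ \cN(\D,\eps)\le N,\ \ell_*(\D_\eps)\le w\}.$$
Let $m^*$ be the least $m$ for which some random pair $(f,d)$ satisfies \eqref{eq:goal} for every $\D\in\cC$. Let $m_H^*$ be the least such $m$ under the restriction that $d=\kappa d_H$ for some, possibly random, $\kappa>0$.

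\begin{thm}\label{thm:optimal}
There is an absolute constant $c>0$ such that the following holds. Let $0<\del\le c$, $0<\eps\le c\del$, $0<\eta\le\frac13$, $N\ge2$, $w\ge0$ and
\begin{equation}\label{eq:dim}
n\gtrsim\del^{-2}\log(N/\eta)+\eps^{-2}w^2 .
\end{equation}
\begin{enumerate}
\item[(a)] We have
$$m^*\simeq\frac{\log(N/\eta)}{\del^2}+\frac{w^2\log(1/\del)}{\del^2}.$$
\item[(b)] If $N/\eta\ge\del^{-4}$, then
$$m_H^*\simeq\sqrt{\log(1/\del)}\,\Big(\frac{\log(N/\eta)}{\del^2}+\frac{w^2}{\del^3}\Big).$$
\end{enumerate}
\end{thm}

The upper bounds are Theorems~\ref{thm:general} and \ref{thm:hamming}, respectively, so every logarithmic factor in these theorems is necessary. The factor $\del^{-3}$ is the price of using the Hamming distance, whichever embedding map is chosen. Part (a) also holds for squared distances and for inner products, see Remark~\ref{rem:inner}.

Some lower bound on $n$ is needed, since $O(n\log(1/\del))$ bits describe a point of $B_2^n$ to accuracy $\del$. The condition on $N/\eta$ in (b) is weaker than the one in the lower bounds of \cite{DS20}. We do not determine $m_H^*$ when $N/\eta$ is smaller, and we do not address near-linear embedding time.

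The proof of (b) also applies to maps that depend on the data. Let $d_S(x,y)=\frac1\pi\arccos\skp xy$ be the normalized geodesic distance on the sphere.

\begin{coro}\label{cor:PV}
For every sufficiently small $\del>0$ and every $n\ge\del^{-2}$ there is a spherical cap $\mathcal S\subset S^n$ with the following property. If a map $h:\mathcal S\to\{-1,1\}^m$ satisfies $|\frac1m d_H(h(x),h(y))-d_S(x,y)|\le\del$ for all $x,y\in\mathcal S$, then $m\gtrsim\del^{-3}\ell_*(\mathcal S)^2$.
\end{coro}

\subsection{Related work}
We group earlier results by the type of encoding, and then list the ideas that we borrow.

\smallskip
\textbf{Hyperplane tessellations.} Plan and Vershynin \cite{PV14} showed that order $\del^{-6}\ell_*(\mathcal S)^2$ Gaussian hyperplanes give the estimate in Corollary~\ref{cor:PV} for any subset $\mathcal S$ of the sphere. They conjectured that order $\del^{-2}\ell_*(\mathcal S)^2$ suitably chosen hyperplanes suffice. Bounds of the form \eqref{eq:old} originate with Oymak and Recht \cite{OR15}, who worked on the sphere. The bound \eqref{eq:old} appears again in \cite{DMS22}, and \cite{DMS24} extends it, with additional logarithmic factors, to a fast structured matrix. The necessity of $\del^{-3}$ was proved for the map \eqref{eq:sign} in \cite{DMS22}, and for Gaussian hyperplanes on the sphere in \cite{DSt25}. Both proofs apply the Dvoretzky-Milman theorem to the Gaussian matrix. Corollary~\ref{cor:PV} shows that the conjecture fails for every choice of hyperplanes. Counting the points in a Hamming ball would give this corollary with a loss of $\log(1/\del)$.

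\smallskip
\textbf{Other encodings.} Uniform scalar quantization with random shifts and $\ell_1$-reconstruction was analyzed by Jacques and Cambareri \cite{JC17}. The choices $J=1$ and $\gamma=1$ in \eqref{eq:psi} give a coarse and a fine uniform quantizer. The fine one already avoids $\del^{-3}$, but it multiplies both complexity parameters by $\del^{-2}\log(1/\del)$. The point of Theorem~\ref{thm:general} is that the covering number does not pay this logarithm. For inner products in finite sets, the optimal size of a sketch was found by Alon and Klartag \cite{AK17}. The lower bound $\del^{-2}\log(N/\eta)$ in Theorem~\ref{thm:optimal}(a) is known under restrictions on the parameters \cite{DS20,DMS22}, see also \cite{JW13}. We include a short proof that covers our whole range.

\smallskip
\textbf{Techniques.} Our upper bounds follow the net argument of \cite{PV14,OR15,DS20}. Softened quantizers occur in \cite{PV14,JC17} as a device in the proofs, whereas we store the softened values. The lower bounds use Marton's idea of converting entropy bounds into couplings \cite{Mar86}, in the Gaussian form due to Talagrand \cite{Tal96}. Strong data processing was used to bound the communication cost of estimating a correlation in \cite{HLPS19}, and hypercontractivity is a standard tool for related problems \cite{GR16}. That a small perturbation can change many bits is the mechanism behind the lower bound in \cite{DMS22}. The link between embeddings and the energy of signed measures goes back to \cite{AS74}, see also \cite{CGP15}.

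\subsection{Organization}
Sections~\ref{sec:hamming} and \ref{sec:general} contain the proofs of Theorems~\ref{thm:hamming} and \ref{thm:general}. The lower bounds in Theorem~\ref{thm:optimal} and Corollary~\ref{cor:PV} are proved in Section~\ref{sec:lower}.

\subsection{Notation}
We write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$, and $B_2^n=B(0,1)$. The number $\cN(\D,\eps)$ is the least cardinality of a set $\cM\subset\D$ with $\D\subset\bigcup_{x\in\cM}B(x,\eps)$. We set $\rad(T)=\sup_{z\in T}\eu z$ and denote the rows of $A$ by $a_i$. Scalar functions act on vectors entrywise. The letters $c,C$ denote positive absolute constants, $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. In a hypothesis, $a\gtrsim b$ means that $a\ge Cb$ for a sufficiently large $C$. Mutual information $I$ and relative entropy $\KL$ use natural logarithms. Random maps are jointly Borel measurable and probability spaces are complete.

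\section{Proof of Theorem~\ref{thm:hamming}}\label{sec:hamming}

To pass from a net to the whole set, we weight each row of $A$ according to how close the net point is to the corresponding threshold. The following lemma is used for this purpose in both upper bounds.

\begin{lemma}\label{lem:weighted}
Let $A\in\R^{m\times n}$ be standard Gaussian and $T\subset\del B_2^n$. Let $\sigma_1,\dots,\sigma_m\in[0,1]$ be independent of each other and of $A$, with $\E\sigma_i^2\le p$. For $u\ge1$, with probability at least $1-2e^{-u}$,
$$\sum_{i=1}^m\sigma_i^2\lesssim pm+u\qquad\text{and}\qquad
\sup_{z\in T}\sum_{i=1}^m\sigma_i^2\skp{a_i}{z}^2\lesssim\ell_*(T)^2+\del^2(pm+u).$$
\end{lemma}

\begin{proof}
The first estimate holds with probability at least $1-e^{-u}$ by Bernstein's inequality. Condition on $\sigma$ and put $S=\operatorname{diag}(\sigma)B_2^m$, so that $\rad(S)\le1$ and $\ell_*(S)\le\eu\sigma$. The square root of the supremum in the lemma is $Z=\sup_{z\in T,v\in S}\skp{Az}{v}$. Chevet's inequality \cite[Section 8.7]{Ver18} gives
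$$\E Z\lesssim\rad(S)\ell_*(T)+\rad(T)\ell_*(S)\le\ell_*(T)+\del\eu\sigma .$$
Since $Z$ is a $\del$-Lipschitz function of $A$ in the Frobenius norm, $Z\le\E Z+\del\sqrt{2u}$ with probability at least $1-e^{-u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
It suffices to obtain an error $C\del$ for $\eps\le\del$ and then rescale $\del$. Let $\cM\subset\D$ be an $\eps$-net of cardinality $N=\cN(\D,\eps)$. Put $w=\ell_*(\D_\eps)$ and $u=\log(8N^2/\eta)$. By assumption,
\begin{equation}\label{eq:param1}
u\le\del^2m/\la,\qquad w^2\le\del^3m/\la .
\end{equation}

\textbf{Points of the net.} Let $x,y\in\cM$. By \cite[Lemma 2.2]{DS20}, the pair \eqref{eq:sign} satisfies
$$\big|\E\,d(f(x),f(y))-\eu{x-y}\big|\le2e^{-\la^2/2}\le\del .$$
The variable $d_H(f(x),f(y))$ is binomial, with success probability at most $\E|\skp{a_1}{x-y}|/(2\la)\le1/\la$. By Bernstein's inequality and \eqref{eq:param1}, with probability at least $1-2e^{-u}$ it deviates from its mean by at most $C(\sqrt{mu/\la}+u)\lesssim\del m/\la$. On this event,
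\begin{equation}\label{eq:net1}
\big|d(f(x),f(y))-\eu{x-y}\big|\lesssim\del .
\end{equation}

\textbf{Oscillations.} Fix $x\in\cM$ and a unit vector $v$ with $x\in\R v$. Let $P$ be the orthogonal projection onto $v^\perp$, and set
$$g=Av,\qquad t=Ax+\tau,\qquad \sigma_i=\min\{1,\del/|t_i|\}.$$
The pair $(g,t)$ is independent of $AP$. Suppose that $z\in\D_\eps$ and $f_i(x+z)\ne f_i(x)$. Then $|t_i|\le|\skp{a_i}{z}|\le\del|g_i|+|\skp{a_i}{Pz}|$. If moreover $|t_i|>\del(1+2|g_i|)$, then $|\skp{a_i}{Pz}|\ge|t_i|/2$ and $\sigma_i=\del/|t_i|$. Hence
\begin{equation}\label{eq:flip}
d_H(f(x+z),f(x))\le\sum_{i=1}^m1_{|t_i|\le\del(1+2|g_i|)}+\frac4{\del^2}\sum_{i=1}^m\sigma_i^2\skp{a_i}{Pz}^2 .
\end{equation}
Given $g_i$, the density of $t_i$ is at most $1/(2\la)$. So each indicator has mean at most $3\del/\la$, and $\E\sigma_i^2\le2\del/\la$. We apply Bernstein's inequality to the first sum. For the second sum we use Lemma~\ref{lem:weighted} with $T=P\D_\eps$. This is allowed because the sum depends only on $\sigma$ and $AP$, and Jensen's inequality gives $\ell_*(T)\le w$. With probability at least $1-3e^{-u}$ we obtain
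\begin{equation}\label{eq:osc1}
\sup_{z\in\D_\eps}d_H(f(x+z),f(x))\lesssim\frac{\del m}\la+u+\frac{w^2}{\del^2}\lesssim\frac{\del m}\la .
\end{equation}

With probability at least $1-5N^2e^{-u}\ge1-\eta$, the estimates \eqref{eq:net1} and \eqref{eq:osc1} hold for all net points. Every point of $\D$ has the form $x+z$ with $x\in\cM$ and $z\in\D_\eps$, so the triangle inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Note that $\del\le\gamma<1$. The function $\psi$ is nondecreasing and $\gamma^{-1}$-Lipschitz. It is locally constant and integer-valued outside the ramps $\Z+[0,\gamma]$. Moreover, $\psi(t)-t$ is $1$-periodic with values in $[0,1]$. Periodicity and monotonicity give
\begin{equation}\label{eq:unbiased}
\int_0^1|\psi(a+t)-\psi(b+t)|\,dt=|a-b|\qquad\text{for all }a,b\in\R .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
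Define $\cM$, $N$, $w$ and $u$ as in the previous proof. By assumption,
\begin{equation}\label{eq:param2}
u\le\del^2k,\qquad w^2\le\gamma\del^2k .
\end{equation}
Put $\Psi(x)=\psi(Ax+\tau)$, so that $\|\Phi(x)-\Psi(x)\|_\infty\le\del$ for all $x$.

\textbf{Points of the net.} For $x,y\in\cM\cup\{0\}$, the variables $|\Psi_i(x)-\Psi_i(y)|$ are independent. They have mean $\sqrt{2/\pi}\,\eu{x-y}$ by \eqref{eq:unbiased}. They are bounded by $|\skp{a_i}{x-y}|+1$, and hence subgaussian with an absolute constant. By Hoeffding's inequality, with probability at least $1-2e^{-u}$,
\begin{equation}\label{eq:net2}
\Big|\sqrt{\frac\pi2}\,\frac1k\|\Psi(x)-\Psi(y)\|_1-\eu{x-y}\Big|\lesssim\sqrt{\frac uk}\le\del .
\end{equation}

\textbf{Oscillations.} Fix $x\in\cM$ and set
$$t=Ax+\tau,\qquad h_i=\operatorname{dist}(t_i,\Z+[0,\gamma])\le\tfrac12,\qquad\sigma_i=\min\{1,\gamma/h_i\},$$
with $\sigma_i=1$ if $h_i=0$. Given $A$, the fractional parts of the $t_i$ are independent and uniform. Thus the $\sigma_i$ are independent of each other and of $A$, and
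$$\E\sigma_i^2\le\gamma+2\int_0^\infty\min\{1,\gamma^2/h^2\}\,dh=5\gamma .$$
Let $I=\{i:h_i\le\gamma\}$. By Lemma~\ref{lem:weighted} and \eqref{eq:param2}, with probability at least $1-2e^{-u}$ the following holds for all $s=Az$ with $z\in\D_\eps$:
\begin{equation}\label{eq:three}
|I|\lesssim\gamma k,\qquad\sum_{i\in I}s_i^2\lesssim\gamma\del^2k,\qquad
\sum_{i\notin I}\frac{s_i^2}{h_i^2}\lesssim\frac{\del^2k}\gamma\le\del k .
\end{equation}
Let $i\notin I$. If $|s_i|<h_i$, then $\psi(t_i+s_i)=\psi(t_i)\in\Z$. Otherwise,
$$|\psi(t_i+s_i)-\psi(t_i)|\le1+|s_i|\le2s_i^2/h_i^2 .$$
On $I$ we use the Lipschitz bound and the Cauchy-Schwarz inequality. This yields
\begin{equation}\label{eq:osc2}
\|\Psi(x+z)-\Psi(x)\|_1\le\frac{|I|^{1/2}}\gamma\Big(\sum_{i\in I}s_i^2\Big)^{1/2}+2\sum_{i\notin I}\frac{s_i^2}{h_i^2}\lesssim\del k .
\end{equation}
The same case distinction shows that $\Phi(x+z)$ has at most $|I|+\sum_{i\notin I}s_i^2/h_i^2\lesssim\gamma k$ non-integer entries.

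\textbf{Conclusion.} With probability at least $1-4N^2e^{-u}\ge1-\eta$, the estimates above hold for all net points. The distance estimate follows from \eqref{eq:net2}, \eqref{eq:osc2} and the triangle inequality. Since $\|\Psi(0)\|_\infty\le1$, these two bounds also give $\|\Phi(y)\|_1\lesssim k$ for all $y\in\D$. By \eqref{eq:code}, the code of $\Phi(y)$ has length at most $Ck+C\gamma k\lceil\log_2J\rceil\lesssim k$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section $\del$ is smaller than a suitable absolute constant. We first collect some facts about Gaussian measure and reduce \eqref{eq:goal} to a statement about random pairs of points. We then treat arbitrary reconstruction maps, and finally the Hamming distance.

\subsection{Gaussian tools}
Let $\nu$ be the centered Gaussian measure on $\R^n$ with covariance $n^{-1}\mathrm{Id}$, and let $U,U'$ be independent with law $\nu$. For $\beta\in[0,1]$ and $V=\beta U+\sqrt{1-\beta^2}\,U'$, we call the pair $(U,V)$ \emph{$\beta$-correlated}, and we set $P_\beta h(v)=\E[h(U)\mid V=v]$. We use four standard facts.

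\begin{enumerate}
\item[(G1)] For $t>0$, $\bP(|\,\eu U-1|>t)\le2e^{-ct^2n}$ \cite[Theorem 3.1.1]{Ver18}.
\item[(G2)] For $h\in L_2(\nu)$, the Hermite expansion gives $\E h(U)h(V)=\sum_{l\ge0}\beta^lW_l(h)$, where $W_l(h)\ge0$, $W_0(h)=(\E h)^2$ and $\sum_lW_l(h)=\E h^2$. Nelson's inequality \cite{Nel73} states that $\|P_\beta h\|_{L_2(\nu)}\le\|h\|_{L_{1+\beta^2}(\nu)}$. Taking $\beta^2=\frac12$ shows that $W_1(h)\le2(\E h)^{4/3}$ if $h$ is $\{0,1\}$-valued.
\item[(G3)] If a discrete random variable $q$ is conditionally independent of $V$ given $U$, then $I(q;V)\le\beta^2I(q;U)$. This is the decay of relative entropy along the Ornstein-Uhlenbeck semigroup \cite[Section 5.2]{BGL14}, applied to the conditional laws of $U$ given $q$.
\item[(G4)] Let $\nu_0$ be Gaussian with covariance $s^2n^{-1}\mathrm{Id}$. For any probability measure $\mu$ there is a coupling $(X,X')$ of $\mu$ and $\nu_0$ with $\E\eu{X-X'}^2\le2s^2n^{-1}\KL(\mu\,\|\,\nu_0)$ \cite{Tal96}. The coupling can be chosen to depend measurably on the two measures.
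\end{enumerate}

\begin{lemma}\label{lem:hyper}
Let $q$ be a function on $\R^n$ with at most $2^s$ values and let $(U,V)$ be $\beta$-correlated. For every function $\phi$ with values in $[0,1]$,
$$\E\phi(q(U),V)\le2^{\beta^2s}\big(\E\phi(q(U),U')\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $A_a=\{q=a\}$, discarding null sets. The law of $(q(U),V)$ has density $P_\beta1_{A_a}(v)/\nu(A_a)$ with respect to the law of $(q(U),U')$. Put $t=2\beta^2/(1+\beta^2)\le1$. By (G2) and concavity, the second moment of this density is
$$\sum_a\frac{\|P_\beta1_{A_a}\|_{L_2(\nu)}^2}{\nu(A_a)}\le\sum_a\nu(A_a)^{1-t}\le2^{st}\le2^{2\beta^2s}.$$
Now apply the Cauchy-Schwarz inequality and use $\phi^2\le\phi$.
\end{proof}

\subsection{Reduction to random pairs}
A \emph{test pair} is a centered Gaussian pair $(X,Y)$ of vectors in $\R^n$ whose coordinate pairs $(X_i,Y_i)$ are i.i.d., such that
$$\E\eu X^2,\ \E\eu Y^2\in[16\del^2,\tfrac14]\qquad\text{and}\qquad\Delta:=(\E\eu{X-Y}^2)^{1/2}\ge4\del .$$
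Note that $\Delta\le1$.

Fix $\rho\in[0,\del]$ and deterministic maps $f,d$. We extend $f$ to $\R^n$ by a constant. Call $(x,y)$ \emph{$\Delta$-good} if $|\,\eu{x-y}-\Delta|\le\del$ and
$$\big|d(f(x'),f(y'))-\eu{x'-y'}\big|\le\del\qquad\text{for all }x',y'\in B(x,\rho)\cup B(y,\rho).$$
In that case, for all $x'\in B(x,\rho)$,
\begin{equation}\label{eq:good}
\begin{gathered}
|d(f(x),f(y))-\Delta|\le2\del,\qquad|d(f(x'),f(y))-\Delta|\le3\del,\\
d(f(x'),f(x))\le2\del .
\end{gathered}
\end{equation}
The \emph{failure probability} of a test pair is the probability that it is not $\Delta$-good, for its own value of $\Delta$. It is a function of $(f,d)$. In the setting of Theorem~\ref{thm:optimal} we always take
$$\rho=\frac{w}{2\sqrt n},$$
which is at most $\eps$ by \eqref{eq:dim}.

\begin{lemma}\label{lem:pairs}
Under the assumptions of Theorem~\ref{thm:optimal}, let the random pair $(f,d)$ satisfy \eqref{eq:goal} for all $\D\in\cC$. Let $p=p(f,d)$ be a fixed convex combination of the failure probabilities of finitely many test pairs. Then $\E p\le2\eta$, and $p\le18\eta/N$ for some realization of $(f,d)$.
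\end{lemma}

\begin{proof}
Put $M=\lfloor N/2\rfloor\ge N/3$. Independently of $(f,d)$, draw $M$ independent pairs, each from a test pair selected at random according to the given weights. Given the selections, each of the $2M$ points and each of their differences is a multiple of a vector with law $\nu$. Apply (G1) with $t=\del$ to all of them. With probability at least $1-CN^2e^{-c\del^2n}\ge1-\eta$, the points lie in $\frac34B_2^n$, are more than $3\del$ apart, and every pair satisfies $|\,\eu{X-Y}-\Delta|\le\del$.

On this event, let $\D$ be the union of the balls of radius $\rho$ around the $2M$ points. Then $\D\subset B_2^n$, $\cN(\D,\eps)\le N$ and $\D_\eps\subset2\rho B_2^n$. Hence $\ell_*(\D_\eps)\le2\rho\sqrt n=w$ and $\D\in\cC$. By \eqref{eq:goal}, all $M$ pairs are good with probability at least $1-2\eta$. Conditioning on $(f,d)$ gives
$$\E(1-p)^M\ge1-2\eta .$$
In particular $\E p\le2\eta$. Moreover, some realization satisfies $e^{-Mp}\ge1-2\eta$, and then $Mp\le6\eta$ because $\eta\le\frac13$.
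\end{proof}

\subsection{Arbitrary reconstruction maps}
The main step is to show that the code of a Gaussian point carries $\gtrsim w^2/\del^2$ bits of new information at each dyadic scale between $\del$ and $1$. If some scale carried less, then moving a point by at most $\rho$ would suffice to fake a correlation of order $\del$ with a second point.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:optimal}(a)]
Let $(f,d)$ satisfy \eqref{eq:goal} for all $\D\in\cC$. By concatenating a constant number of independent copies of $f$ and taking the median of the reconstructions, we may assume that $\eta\le10^{-5}$.

\textbf{The covering number.} Let $(U,V)$ be $\beta$-correlated with $\beta=15\del$. The test pairs $(U/2,U'/2)$ and $(U/2,V/2)$ have $\Delta_0=2^{-1/2}$ and $\Delta_1=((1-\beta)/2)^{1/2}\le\Delta_0-5\del$, respectively. By Lemma~\ref{lem:pairs}, there is a realization for which both have failure probability at most $36\eta/N$. Apply Lemma~\ref{lem:hyper} with $q(u)=f(u/2)$ and $\phi(a,v)=1_{d(a,f(v/2))<\Delta_0-2\del}$. By \eqref{eq:good},
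$$\tfrac12\le2^{\beta^2m}(36\eta/N)^{1/2}.$$
Therefore $2^{\beta^2m}\ge(N/\eta)^{1/4}$, and $m\gtrsim\del^{-2}\log(N/\eta)$.

\textbf{The localized Gaussian complexity.} Assume that $w>0$. Put $r_j=2^{-j-2}$ and let $L$ be the largest integer with $r_L\ge12\del$, so that $L\gtrsim\log(1/\del)$. Let $U_0,\dots,U_L,U'$ be independent with law $\nu$, and set
$$X=\sum_{j=0}^Lr_jU_j,\qquad\alpha=\E\eu X^2\in[\tfrac1{16},\tfrac1{12}].$$
Fix a realization of $(f,d)$. Put $q=f(X)$ and $I_j=I(q;U_j\mid U_0,\dots,U_{j-1})$. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{j=0}^LI_j=I(q;U_0,\dots,U_L)\le m\log2 .
\end{equation}

Fix $j$ and define
$$Z=(U_0,\dots,U_{j-1}),\qquad\beta=\frac{12\del}{r_j}\le1,\qquad Y=\tfrac12\big(\beta U_j+\sqrt{1-\beta^2}\,U'\big).$$
Then $(X,Y)$ is a test pair with $\Delta_1^2=\alpha+\frac14-12\del$. The pair with the same marginals and independent components is a test pair with $\Delta_0^2=\alpha+\frac14$. Thus $\Delta_0-\Delta_1\ge6\del$. Denote the two failure probabilities by $p_1$ and $p_0$.

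Draw $\tilde X$ from the conditional law of $X$ given $(Z,q)$, conditionally independently of $Y$. Then $f(\tilde X)=q$ almost surely. Given $Z$, both $X$ and $\tilde X$ have the Gaussian law $\nu_Z$ with mean $\sum_{l<j}r_lU_l$ and covariance $s^2n^{-1}\mathrm{Id}$, where $s^2=\sum_{l=j}^Lr_l^2\le\frac43r_j^2$. Given $Z$, the pair $(U_j,2Y)$ is $\beta$-correlated, and $q$ is conditionally independent of $Y$ given $(Z,U_j)$. Write $\mu_{Z,Y}$ for the conditional law of $\tilde X$ given $(Z,Y)$. The data processing inequality and (G3) give
$$\E\KL(\mu_{Z,Y}\,\|\,\nu_Z)=I(\tilde X;Y\mid Z)\le I(q;Y\mid Z)\le\beta^2I_j .$$
By (G4), applied conditionally on $(Z,Y)$, there is a random vector $X^*$ with conditional law $\nu_Z$ given $(Z,Y)$ such that
\begin{equation}\label{eq:transport}
\E\eu{\tilde X-X^*}^2\le\frac{2s^2\beta^2}nI_j\le\frac{384\,\del^2}nI_j .
\end{equation}
Since $Z$ and $Y$ are independent, $X^*$ is independent of $Y$ and has the same law as $X$.

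Suppose that $(X,Y)$ is $\Delta_1$-good, that $(X^*,Y)$ is $\Delta_0$-good, and that $\eu{\tilde X-X^*}\le\rho$. Then \eqref{eq:good} gives
$$\Delta_0-3\del\le d(f(\tilde X),f(Y))=d(f(X),f(Y))\le\Delta_1+2\del,$$
which is impossible. By \eqref{eq:transport}, Markov's inequality and $n\rho^2=w^2/4$,
$$1-p_0-p_1\le\bP(\eu{\tilde X-X^*}>\rho)\lesssim\frac{\del^2}{w^2}I_j .$$
Now take expectations over $(f,d)$. Lemma~\ref{lem:pairs} gives $\E(p_0+p_1)\le4\eta\le\frac12$, and so $\E I_j\gtrsim w^2/\del^2$ for every $j$. By \eqref{eq:chain}, $m\gtrsim\del^{-2}\log(1/\del)\,w^2$.
\end{proof}

\begin{rem}\label{rem:inner}
Theorem~\ref{thm:optimal}(a) remains true if $\eu{x-y}$ in \eqref{eq:goal} is replaced by $\eu{x-y}^2$ or by $\skp xy$. For the upper bound, square the distance estimate. For inner products, also append $\eu x$ to accuracy $\del$, which costs $O(\log(1/\del))$ bits. For the lower bound, estimates of inner products give estimates of squared distances with error $4\del$. Taking square roots then gives distances with error $O(\del)$ for points at distance at least $\frac14$. The proof above uses the accuracy of $d$ only for such points.
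\end{rem}

\subsection{The Hamming distance}
For $d=\kappa d_H$ we bound the two factors in $m=\kappa^{-1}\cdot\kappa m$ separately. The next two statements concern a fixed measurable map $f:\R^n\to\{-1,1\}^m$, a fixed $\kappa>0$, and an arbitrary $\rho\in[0,\del]$.

\begin{prop}\label{prop:resolution}
There is an absolute constant $K\ge4$ such that the following holds. Let $K\del\le r\le\frac12$, and let $(U,V)$ be $\theta$-correlated with $\theta=\frac1{24}$. Suppose that the test pairs $(rU,rU')$ and $(rU,rV)$ have failure probability at most $p\in(0,\del]$. Then
$$\kappa^{-1}\gtrsim n\rho^2/r^3 .$$
If $r=\frac12$, then also $\kappa^{-1}\gtrsim\del^{-2}\log(\del^2/p)$.
\end{prop}

\begin{proof}
\textbf{Step 1: selecting $O(r/\kappa)$ coordinates.} By Fubini's theorem, there is a point $y_0$ such that $(rU,y_0)$ is $\sqrt2r$-good with probability at least $1-p$. Call $u$ \emph{exceptional} if $d(f(ru),f(y_0))>2r$. Since $\sqrt2r+2\del\le2r$, the exceptional set has $\nu$-measure at most $p$. Define $F:\R^n\to\{0,1\}^m$ by $F(u)=0$ for exceptional $u$, and by $F_i(u)=1_{f_i(ru)\ne f_i(y_0)}$ otherwise. Put
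$$H(u,v)=\kappa\|F(u)-F(v)\|_1,\qquad\pi_i=\E F_i(U).$$
Then $0\le H\le4r\le2$ and $\kappa\sum_i\pi_i\le2r$. If neither $u$ nor $v$ is exceptional, then $H(u,v)=d(f(ru),f(rv))$.

Let $E_\beta$ be the expectation of $H$ on a $\beta$-correlated pair. By \eqref{eq:good},
\begin{equation}\label{eq:Ebeta}
\big|E_\beta-r\sqrt{2-2\beta}\big|\le2\del+6p\le8\del\qquad\text{for }\beta\in\{0,\theta\}.
\end{equation}
For large enough $K$, this implies $E_0-E_\theta\ge r\theta/\sqrt2-16\del\ge\frac23r\theta$. On the other hand, (G2) gives
$$E_0-E_\theta=2\kappa\sum_{i=1}^m\sum_{l\ge1}\theta^lW_l(F_i)\le2\kappa\theta\sum_{i=1}^mW_1(F_i)+4r\theta^2 .$$
Hence $\kappa\sum_iW_1(F_i)\ge r/3-2r\theta=r/4$. Let $S=\{i:\pi_i\ge2^{-15}\}$. For $i\notin S$, (G2) yields $W_1(F_i)\le2\pi_i^{4/3}\le\pi_i/16$. We conclude that
\begin{equation}\label{eq:S}
|S|\le2^{16}\frac r\kappa,\qquad\kappa\sum_{i\in S}W_1(F_i)\ge\frac r8 .
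\end{equation}
Put $q=(F_i)_{i\in S}$. It remains to bound $|S|$ from below.

\textbf{Step 2: the first estimate.} Draw $a$ from the law of $q(U)$. Given $a$, use (G4) to couple $\tilde U$, with law $\nu(\,\cdot\mid q=a)$, and $U^*$, with law $\nu$. The relative entropy of these two laws is $-\log\nu(q=a)$, whose average over $a$ is at most $|S|\log2$. Thus $\tilde U$ and $U^*$ both have law $\nu$, the vector $U^*$ is independent of $q(\tilde U)$, and
$$\E\eu{\tilde U-U^*}^2\le2|S|/n .$$
By this independence and \eqref{eq:S},
$$\E H(\tilde U,U^*)\ge2\kappa\sum_{i\in S}\operatorname{Var}F_i(U)\ge2\kappa\sum_{i\in S}W_1(F_i)\ge\frac r4 .$$
If neither vector is exceptional, $(rU^*,y_0)$ is good, and $r\eu{\tilde U-U^*}\le\rho$, then $H(\tilde U,U^*)\le2\del$ by \eqref{eq:good}. Therefore
$$\frac r4\le2\del+4r\big(3p+\bP(r\eu{\tilde U-U^*}>\rho)\big).$$
For large $K$ and small $\del$, the last probability is at least $\frac1{32}$. Markov's inequality gives $|S|\gtrsim n\rho^2/r^2$, and the first estimate follows from \eqref{eq:S}.

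\textbf{Step 3: the second estimate.} Let $r=\frac12$ and $\beta=200\del$, and let $(U,V)$ now be $\beta$-correlated. Given $(U,V)$, draw $\tilde U$ and $\tilde V$ independently from $\nu(\,\cdot\mid q=q(U))$ and $\nu(\,\cdot\mid q=q(V))$. Each of them has law $\nu$. Let $G_i$ be the conditional expectation of $F_i$ given $q$, so that $G_i=F_i$ for $i\in S$. By (G2), for every $i$,
$$\E F_i(\tilde U)F_i(\tilde V)=\E G_i(U)G_i(V)\ge\pi_i^2+\beta W_1(G_i).$$
Together with \eqref{eq:Ebeta} and \eqref{eq:S}, this gives
$$\E H(\tilde U,\tilde V)\le E_0-2\beta\kappa\sum_{i\in S}W_1(F_i)\le E_0-25\del\le2^{-1/2}-17\del .$$
Let $\mathcal B=\{(u,v):H(u,v)<2^{-1/2}-2\del\}$. Since $H\ge0$, it follows that $(\tilde U,\tilde V)\in\mathcal B$ with probability at least $15\del$. By \eqref{eq:good}, we also have $(\nu\otimes\nu)(\mathcal B)\le3p$.

Let $\phi(a,v)$ be the measure of $\mathcal B$ under $\nu(\,\cdot\mid q=a)\otimes\nu(\,\cdot\mid q=q(v))$. Then $\E\phi(q(U),V)\ge15\del$, while $\E\phi(q(U),U')=(\nu\otimes\nu)(\mathcal B)$. Lemma~\ref{lem:hyper} yields
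$$15\del\le2^{\beta^2|S|}\sqrt{3p}.$$
Hence $|S|\gtrsim\del^{-2}\log(\del^2/p)$, and we conclude by \eqref{eq:S}.
\end{proof}

The next lemma shows that the diameter $\kappa m$ of the rescaled cube must grow as $\del\to0$, although all datasets lie in the unit ball.

\begin{lemma}\label{lem:diameter}
Let $L=\lfloor\log_9(1/\del)\rfloor$ and $\alpha_j=(1+j/L)/8$ for $0\le j\le L$. If all test pairs $(\sqrt{\alpha_j}\,U,\sqrt{\alpha_l}\,U')$ have failure probability at most $\del$, then $\kappa m\gtrsim\sqrt{\log(1/\del)}$.
\end{lemma}

\begin{proof}
Put $v_j=\E f(\sqrt{\alpha_j}\,U)\in\R^m$. By independence,
$$e_{jl}:=\E\,d\big(f(\sqrt{\alpha_j}\,U),f(\sqrt{\alpha_l}\,U')\big)=\frac\kappa2\big(m-\skp{v_j}{v_l}\big).$$
Since $0\le d\le\kappa m$, \eqref{eq:good} gives $|e_{jl}-\sqrt{\alpha_j+\alpha_l}|\le\del(\kappa m+3)$.

Let $T_L(t)=\sum_{j=0}^Lc_jt^j$ be the Chebyshev polynomial, defined by $T_L(\cos\varphi)=\cos L\varphi$. Then $\sum_jc_j=1$, and the recursion $T_{L+1}=2tT_L-T_{L-1}$ shows that $\sum_j|c_j|\le3^L$. We have
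$$\sum_{j,l}c_jc_le_{jl}=\frac\kappa2\Big(m-\Big\|\sum_jc_jv_j\Big\|_2^2\Big)\le\frac{\kappa m}2 .$$
As $9^L\del\le1$, it follows that
\begin{equation}\label{eq:energy}
\Sigma:=\sum_{j,l}c_jc_l\sqrt{\alpha_j+\alpha_l}\le\tfrac32\kappa m+3 .
\end{equation}
The formula $\sqrt\alpha=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\alpha t})t^{-3/2}\,dt$ and the substitution $t=8Ls$ give
$$\Sigma=\frac1{2\sqrt{8\pi L}}\int_0^\infty\big(1-e^{-2Ls}\,T_L(e^{-s})^2\big)\,s^{-3/2}\,ds .$$
The integrand is nonnegative. The function $s(\varphi)=-\log\cos\varphi$ is convex and vanishes at $0$. So with $s_1=s(\pi/(4L))\lesssim L^{-2}$ we have $s(\pi/(2L))\ge2s_1$. Consequently $T_L(e^{-s})^2\le\frac12$ for $s\in[s_1,2s_1]$, and
$$\Sigma\gtrsim L^{-1/2}s_1^{-1/2}\gtrsim\sqrt L .$$
For small $\del$, the claim follows from \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:optimal}(b)]
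Consider the four test pairs of Proposition~\ref{prop:resolution} for $r=K\del$ and $r=\frac12$, each with weight $\frac18$. Distribute the remaining weight $\frac12$ evenly over the $(L+1)^2$ test pairs of Lemma~\ref{lem:diameter}. Recall that $\eta/N\le\del^4$. By Lemma~\ref{lem:pairs}, there is a realization of $(f,\kappa)$ for which the first four have failure probability at most $p=144\eta/N\le\del$, and the others at most $36(L+1)^2\del^4\le\del$. Moreover,
$$\del^2/p\ge(N/\eta)^{1/2}/144\ge(N/\eta)^{1/4}.$$
Since $n\rho^2=w^2/4$, Proposition~\ref{prop:resolution} and Lemma~\ref{lem:diameter} give
$$\kappa^{-1}\gtrsim\del^{-2}\log(N/\eta)+\del^{-3}w^2,\qquad\kappa m\gtrsim\sqrt{\log(1/\del)}.$$
Multiplying the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PV}]
Put $\del'=6\del$, $r=K\del'$ and $R=3r$. Let $\iota(x)=(x,\sqrt{1-\eu x^2})$ and $\mathcal S=\iota(RB_2^n)$. Since $n\ge\del^{-2}$, we have $\ell_*(\mathcal S)\le R\sqrt n+1\lesssim\del\sqrt n$. For $x,y\in RB_2^n$,
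$$\eu{x-y}\le\pi d_S(\iota(x),\iota(y))\le(1-R^2)^{-1/2}\eu{x-y}\le\eu{x-y}+2R^3 .$$
Let $x\mapsto\bar x$ be a measurable nearest-point map onto a finite $\del$-net of $RB_2^n$. Set $f(x)=h(\iota(\bar x))$ and $\kappa=\pi/m$. Then $f$ is measurable, and $\kappa d_H(f(x),f(y))$ differs from $\eu{x-y}$ by at most $(\pi+2)\del+2R^3\le\del'$ for all $x,y\in RB_2^n$.

We apply Proposition~\ref{prop:resolution} with accuracy $\del'$ and $\rho=\del'$. A test pair $(X,Y)$ in that proposition is good as soon as $\eu X,\eu Y\le2r$ and $|\,\eu{X-Y}-\Delta|\le\del'$. Since $\Delta\le2K\del'$, (G1) bounds its failure probability by $Ce^{-cn}\le\del'$. Hence
$$m=\pi\kappa^{-1}\gtrsim n/\del\gtrsim\del^{-3}\ell_*(\mathcal S)^2 .\qedhere$$
\end{proof}

\end{document}
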